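\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A closed form expression for the Drinfeld modular polynomials of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modular polynomial, Catalan numbers, quadratic forms, continued fractions.}
\subjclass[2020]{Primary: 11G09, 11F32; Secondary: 05A10, 11J70, 13A50}

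\begin{abstract}
Bassa and Beelen expressed the Drinfeld modular polynomial of level $T$ in terms of Catalan numbers. We extend this to every level $N$ and every $q$. Up to a power of Frobenius, $\Phi_N(X,Y)$ is a finite product of integer powers of explicit determinants and Catalan sums. The sizes of the determinants are bounded in terms of $\deg N$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q$ is a power of a prime $p$. To a monic $N\in\F_q[T]$ one attaches the Drinfeld modular polynomial $\Phi_N(X,Y)\in\F_q[T][X,Y]$, see \cite{bae}. If $\phi$ is a Drinfeld module of rank two over an algebraically closed extension of $\F_q(T)$, then
$\Phi_N(j(\phi),Y)=\prod_H(Y-j(\phi/H))$, where $H$ runs over the submodules of $\phi$ isomorphic to $\F_q[T]/(N)$. The purpose of this article is to write $\Phi_N$ in closed form for all $N$ and all $q$.

Schweizer \cite{schweizer} parametrized the curve $\Phi_T=0$ and determined some coefficients of $\Phi_T$. Starting from this parametrization, Bassa and Beelen \cite[Theorem 9]{bb} proved that
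\begin{align}\label{eq:bb}
\Phi_T={}&(X+Y-j_0)^{q+1}-XY^q-X^qY+(XY)^q(T^{1-q}-1)+XY(T^{q-1}-1)^{q^2}\notag\\
&-T^{1-q}XY\sum_{i=0}^{\lfloor\frac{q-1}{2}\rfloor}C_i\,\bigl(XY-T^q(X+Y-j_0)\bigr)^{q-1-2i}(XYT^{q^2+1})^i,
\end{align}
where $j_0=-T(T^{q-1}-1)^{q+1}$ and $C_i=\frac1{i+1}\binom{2i}{i}$ is the $i$-th Catalan number. For general $N$ there are estimates for the coefficients \cite{hsia,bpr} and algorithms \cite{cgs}. In higher rank, Breuer and Razafinjatovo \cite{br} determined heights of modular polynomials of level $T$. As far as we know, no closed form valid for all $q$ has been given for any level of degree larger than one.

We first describe the shape of our formula. Put
$$\Psi_M=\prod_{D^2\mid M}\Phi_{M/D^2},$$
where $M$ and $D$ are monic. Thus $\Psi_M(j(\phi),Y)=\prod_H(Y-j(\phi/H))$, where $H$ now runs over all finite submodules on which $T$ has characteristic polynomial $M$.

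Let $t$ be a new variable and let $f$ be monic of degree $n$. For a residue class $a$ modulo $f(t)$, let $\Res_f(a/f)$ be the coefficient of $t^{n-1}$ in its representative of degree less than $n$. Over a field, this is the sum of the residues of $a/f(t)$ at the zeros of $f(t)$. Inside $\Res_f$, the polynomials $f,g,M,N$ are always evaluated at $t$. For coprime monic $f$ and $g$ define
$$\chi_{f,g}(M)=\begin{cases}1&\text{if }\Res_f\bigl(M/(fg)\bigr)=0,\\0&\text{otherwise,}\end{cases}
\qquad e_N(f,g)=\chi_{f,g}(N)-\chi_{g,f}(N).$$
In particular $\chi_{1,g}=1$. By a \emph{pair} we mean coprime monic $f,g\in\F_q[T]$ with $\deg g<\deg f$, and we then write $n=\deg f$. Set
\begin{equation}\label{eq:PiR}
\Pi_{f,g}=\prod_{\deg M<2n}\Psi_M^{\chi_{f,g}(M)}\qquad\text{and}\qquad R_n=\prod_{\deg M<2n}\Psi_M .
\end{equation}
Theorem \ref{thm:pi} gives closed forms for $\Pi_{f,g}$ and $R_n$. We have $\Pi_{T,1}=\Phi_T$, and in this case the closed form is equation (\ref{eq:bb}). Theorem \ref{thm:main} then expresses every $\Phi_N$ in these terms. For squarefree $N$ of degree $d$ it reads
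$$\Phi_N^{\,q^{2d+1}}=\prod_{\deg(fg)\le d+1}\bigl(\Pi_{f,g}^{\,q}/R_n\bigr)^{e_N(f,g)\,q^{2(d+1-n)}}.$$

The proof needs no parametrization of the modular curve. It identifies $\Pi_{f,g}$ with the product of a linear form over the $\F_q$-points of a quadric. Such products are evaluated in Section \ref{sec:two}, and the identification is made in Section \ref{sec:three}. In Section \ref{sec:four} we isolate a single level by means of continued fractions.

Products over quadrics are familiar from the invariant theory of finite orthogonal groups, and Section \ref{sec:two} owes much to that subject. The invariants $\xi_i$ used there go back to \cite{ck}. For odd $q$ and split forms, Campbell, Shank and Wehlau \cite{csw} show that the product is a polynomial in the $\xi_i$ and determine its leading part. Catalan numbers also occur in their treatment of dimension four. The case $q=2$ is studied in \cite{kms}, and the device of dividing by $2$ in characteristic zero is used in \cite{tw}. We need an explicit formula for every $q$, so we include a complete proof.

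\section{An identity involving quadrics and the Catalan numbers}\label{sec:two}

Write $\nu_k=(q^k-1)/(q-1)$. Let $a_{ij}$, $0\le i\le j$, be indeterminates over $\mathbb Z$. For a polynomial $h$ in the $a_{ij}$, let $h'$ be the result of replacing each $a_{ij}$ by $a_{i+1,j+1}$. Put $B_{ii}=2a_{ii}$ and $S_{ii}=0$, and for $i<j$ put $B_{ij}=B_{ji}=S_{ij}=-S_{ji}=a_{ij}$. Define
\begin{align*}
\Gamma_k&=(-1)^k\det(B_{ij})_{0\le i,j<2k}, & b_k&=\Pf(S_{ij})_{0\le i,j<2k},\\
G_k&=(-1)^k\det(B_{i,j+1})_{0\le i,j<2k}, & c_k&=(b_k^2-\Gamma_k)/4,\\
\gamma_k&=\tfrac12(-1)^k\det(B_{ij})_{0\le i,j\le 2k}, & m_k&=(b_kb_k'-G_k)/2.
\end{align*}

\begin{lemma}\label{lem:int}
These polynomials have integer coefficients, and $G_k^2-\Gamma_k\Gamma_k'=4\gamma_k\gamma_{k-1}'$ for $k\ge1$.
\end{lemma}
\begin{proof}
We have $B\equiv S\pmod 2$. A skew-symmetric matrix of odd size has determinant $0$ and adjugate $vv^{\mathrm t}$, where $v$ is the vector of its signed principal Pfaffians. This proves the integrality of $\gamma_k$ and $m_k$.

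In size $2k$, write $B=H+H^{\mathrm t}$ and $S=H-H^{\mathrm t}$ with $H=(a_{ij})$ upper triangular. Since $\adj S$ is skew-symmetric, $-2\tr(\adj(S)H^{\mathrm t})=\tr(\adj(S)S)=2k\det S$. Hence
$$\det B=\det(S+2H^{\mathrm t})\equiv(1-2k)\det S\equiv(-1)^kb_k^2\pmod4,$$
so $c_k$ is integral. The last assertion is the Desnanot--Jacobi identity for $(B_{ij})_{0\le i,j\le2k}$.
\end{proof}

We regard these polynomials as elements of $\cR=\F_p[\xi_0,\xi_1,\dots]$ by reducing modulo $p$ and setting
$$a_{ij}=\xi_{j-i}^{q^i}.$$
Then $h'=h^q$. For $k\ge1$ define
\begin{equation}\label{eq:theta}
\Theta_k^+=m_k-\sum_{i=0}^{\lfloor\frac{q-1}2\rfloor}C_i\,c_k^{i+1}b_k^{q-1-2i}\qquad\text{and}\qquad\Theta_k^-=-G_k-\Theta_k^+.
\end{equation}
The Catalan identity of Bassa and Beelen \cite[Theorem 5]{bb}, in homogeneous form, says that
$$\sum_{i=0}^{\lfloor\frac{q-1}2\rfloor}C_i(s\bar s)^i(s+\bar s)^{q-1-2i}=s^{q-1}+\bar s^{q-1}\quad\text{in }\F_p[s,\bar s].$$
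So whenever $s+\bar s=b_k$ and $s\bar s=c_k$, we have
\begin{equation}\label{eq:thetas}
\Theta_k^+=m_k-s\bar s^q-\bar ss^q\qquad\text{and}\qquad\Theta_k^-=m_k-s^{q+1}-\bar s^{q+1}.
\end{equation}

\begin{lemma}\label{lem:factor}
In $\cR$ we have $\Theta_k^+\Theta_k^-=\gamma_k\gamma_{k-1}^q$.
\end{lemma}
\begin{proof}
Adjoin to $\mathbb Z[a_{ij}]$ roots $s,\bar s$ of $z^2-b_kz+c_k$ and roots $s',\bar s'$ of $z^2-b_k'z+c_k'$ in the universal way. The resulting ring is torsion free. The elements $\theta^+=m_k-s\bar s'-\bar ss'$ and $\theta^-=m_k-ss'-\bar s\bar s'$ satisfy
\begin{equation}\label{eq:twotheta}
2\theta^\pm=-G_k\pm(s-\bar s)(s'-\bar s').
\end{equation}
By Lemma \ref{lem:int}, $\theta^+\theta^-=\gamma_k\gamma_{k-1}'$. Now pass to $\cR[s]$, send $s'$ to $s^q$, and use equation (\ref{eq:thetas}).
\end{proof}

Let $(W,Q)$ be a nondegenerate quadratic space of even dimension over $\F_q$, with polar form $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$. Its type $\epsilon$ is $+$ if it is split and $-$ otherwise. Let $\cO$ be an $\F_q$-algebra and $\lambda\in W\otimes\cO$. Let $\lambda_i$ be obtained by raising the coordinates of $\lambda$ in a basis of $W$ to the power $q^i$. For $h\in\cR$, we define $h(\lambda)$ by substituting
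$$\xi_0=Q(\lambda),\qquad\xi_i=\langle\lambda,\lambda_i\rangle\quad(i\ge1).$$
Then $a_{ii}(\lambda)=Q(\lambda_i)$, and $a_{ij}(\lambda)=\langle\lambda_i,\lambda_j\rangle$ for $i<j$. In the rest of this section $\lambda$ is generic, so that $h(\lambda)$ is a polynomial in the coordinates of $\lambda$. The symbol $\doteq$ means equality up to a nonzero constant.

\begin{lemma}\label{lem:moore}
Let $W$ have dimension $2k$ and type $\epsilon$, and put $\mathcal M=\prod_{w\in\mathbb P(W)}\langle\lambda,w\rangle$. Then
$$\Gamma_k(\lambda)\doteq\mathcal M^2,\qquad\Theta_k^\epsilon(\lambda)=0,\qquad\Theta_k^{-\epsilon}(\lambda)\doteq\mathcal M^{q+1}.$$
\end{lemma}
\begin{proof}
Consider first the form $x_1y_1+\dots+x_ky_k$ over $\mathbb Z$ and vectors $v_0,\dots,v_{2k}$ with indeterminate coordinates. Put $a_{ii}=Q(v_i)$, $a_{ij}=\langle v_i,v_j\rangle$, $\delta=\det(v_0,\dots,v_{2k-1})$ and $\delta'=\det(v_1,\dots,v_{2k})$. Then $\Gamma_k=\delta^2$ and $G_k=\delta\delta'$. Since $b_k^2-\delta^2=4c_k$, the expressions $s,\bar s=(b_k\pm\delta)/2$ are polynomials with integer coefficients, and so are $s',\bar s'=(b_k'\pm\delta')/2$. Equation (\ref{eq:twotheta}) gives $\theta^+=0$ and $\theta^-=-\delta\delta'$. Interchanging the coordinates $x_1$ and $y_1$ interchanges $s$ and $\bar s$.

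The form on $W$ can be written as $x_1y_1+\dots+x_ky_k$ with all coordinates defined over $\F_q$, except that $x_1$ and $y_1$ are conjugate over $\F_{q^2}$ if $\epsilon=-$. Specialize $v_i=\lambda_i$. Then $s'=s^q$ if $\epsilon=+$, and $s'=\bar s^q$ if $\epsilon=-$. In both cases $\theta^+$ becomes $\Theta_k^\epsilon(\lambda)$ and $\theta^-$ becomes $\Theta_k^{-\epsilon}(\lambda)$, by equation (\ref{eq:thetas}). Finally $\delta'=\pm\delta^q$, and $\delta\doteq\mathcal M$ by Moore's determinant formula \cite[Section 1.3]{goss}.
\end{proof}

Define $\Omega_0^+=\xi_0$, $\Omega_0^-=1$ and $\Omega_k^\epsilon=\Theta_k^\epsilon/(\Omega_{k-1}^{-\epsilon})^q$. Lemma \ref{lem:factor} gives $\Omega_k^+\Omega_k^-=\gamma_k$ by induction. Therefore $\Omega_k^+=\Theta_k^+(\Omega_{k-1}^+/\gamma_{k-1})^q$, that is,
\begin{equation}\label{eq:omega}
\Omega_k^+=\xi_0^{q^k}\prod_{i=1}^k\left(\frac{\Theta_i^+}{\gamma_{i-1}^q}\right)^{q^{k-i}}.
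\end{equation}
If we grade $\cR$ by $\deg\xi_i=q^i+1$, then $\Theta_k^\pm$ is homogeneous of degree $(q+1)\nu_{2k}$. Hence $\Omega_k^\epsilon$ is homogeneous of degree $\nu_{2k+1}+\epsilon q^k$.

\begin{theorem}\label{thm:quadric}
The $\Omega_k^\pm$ lie in $\cR$. If $W$ has dimension $2k+2$ and type $\epsilon$, then
$$\Omega_k^\epsilon(\lambda)\doteq\prod_{w\in\mathbb P(W),\ Q(w)=0}\langle\lambda,w\rangle .$$
\end{theorem}
\begin{proof}
We use induction on $k$, proving also that $\Omega_k^{-\epsilon}(\lambda)$ does not vanish identically on any hyperplane $w^\perp$ with $w\in\mathbb P(W)$. The case $k=0$ is clear.

Let $k\ge1$. A common irreducible factor of $\Omega_{k-1}^{-\epsilon}$ and $\Theta_k^{-\epsilon}$ would be homogeneous of positive degree. Evaluate it on a space of dimension $2k$ and type $\epsilon$. By Lemma \ref{lem:moore} it would divide $\mathcal M^{q+1}$, and so vanish on some $w^\perp$, contrary to the induction hypothesis. Thus these two polynomials are coprime. Since $(\Omega_{k-1}^{-\epsilon})^q$ divides $\Theta_k^+\Theta_k^-$, it divides $\Theta_k^\epsilon$. Hence $\Omega_k^\epsilon\in\cR$ for both signs.

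Now let $W$ have dimension $2k+2$ and type $\epsilon$, and let $\lambda$ be generic in $w^\perp$. If $Q(w)\ne0$, then $\gamma_k(\lambda)$ is, up to sign, the half-discriminant of $w^\perp$ times the square of a Moore determinant. This is nonzero, so both $\Omega_k^\pm(\lambda)$ are nonzero.

If $Q(w)=0$, then the $\xi_i(\lambda)$ depend only on the image of $\lambda$ in $w^\perp/\F_qw$, which has dimension $2k$ and type $\epsilon$. There $\Theta_k^\epsilon$ vanishes, while $\Omega_{k-1}^{-\epsilon}$ and $\Theta_k^{-\epsilon}$ do not. So $\Omega_k^\epsilon(\lambda)=0$ and $\Omega_k^{-\epsilon}(\lambda)\ne0$.

It follows that on $W$ the polynomial $\Omega_k^\epsilon(\lambda)$ is nonzero and divisible by the product in the theorem. The quadric has $\nu_{2k+1}+\epsilon q^k$ points, so the degrees agree.
\end{proof}

To determine constants later on, we use a second grading, by the weights $\wt\xi_i=\nu_{i+1}$. Thus $\wt a_{ij}=q^i+\dots+q^j$. Let $h^{\rm top}$ be the part of highest weight of $h\in\cR$. For $l\ge k-1$ put
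$$Z_{k,l}=\det(a_{ij})_{0\le i<k,\ l\le j<l+k}.$$
This is homogeneous for both gradings.

\begin{lemma}\label{lem:top}
We have
$$\Gamma_k^{\rm top}=Z_{k,k}^2,\qquad\gamma_k^{\rm top}=\pm Z_{k+1,k}Z_{k,k+1},\qquad(\Omega_k^+)^{\rm top}=(-1)^{k(k-1)/2}Z_{k+1,k}.$$
\end{lemma}
\begin{proof}
We first show that $Z_{k,l}$ is irreducible for $k\ge1$. This is clear for $k=1$. For $k\geq2$, it is linear in $\xi_{k+l-1}$ with coefficient $\pm Z_{k-1,l-1}^q$. Setting $\xi_l=1$ and all other $\xi_i=0$ gives $Z_{k,l}=1$ and $Z_{k-1,l-1}=0$. So $Z_{k-1,l-1}$ does not divide $Z_{k,l}$, and the claim follows by induction.

Put $\omega_i=\wt a_{ik}-q^k/2$ for $i\le k$ and $\omega_i=\wt a_{ki}-q^k/2$ for $i\ge k$. Then $\wt a_{ij}\le\omega_i+\omega_j$, with equality exactly if $i\le k\le j$. So $\gamma_k^{\rm top}$ is obtained by setting all other $a_{ij}$ equal to zero, provided the result is nonzero. Taking a Schur complement over $\mathbb Q(a_{ij})$, one finds $\pm Z_{k+1,k}Z_{k,k+1}$. In the same way, $\Gamma_k^{\rm top}$ is obtained by keeping only the $a_{ij}$ with $i<k\le j$.

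Now $(\Omega_k^+)^{\rm top}$ divides $Z_{k+1,k}Z_{k,k+1}$, whose factors have degrees $\nu_{2k+1}\pm q^k$. It is therefore a constant multiple of $Z_{k+1,k}$. Expanding $G_i$ along its first row shows that $\Theta_i^++\gamma_{i-1}^q\xi_{2i}$ involves only $\xi_0,\dots,\xi_{2i-1}$. By equation (\ref{eq:omega}), the lexicographically leading term of $\Omega_k^+$ is then $(-1)^k\prod_{i=0}^k\xi_{2i}^{q^{k-i}}$. The same monomial leads $Z_{k+1,k}$, with coefficient $(-1)^{k(k+1)/2}$. This determines the constant.
\end{proof}

\begin{remark}
For odd $q$, equation (\ref{eq:twotheta}) gives the shorter expression $\Theta_k^+=(\Gamma_k^{(q+1)/2}-G_k)/2$. The Catalan sum has the advantage of being valid for all $q$.
\end{remark}

\section{A closed form expression for $\Pi_{f,g}(X,Y)$}\label{sec:three}

We write $X=x^{q+1}$, $Y=y^{q+1}$ and $T_i=T^{q^i}$. A superscript $(i)$ means that coefficients are raised to the power $q^i$ while $t$ is kept fixed. Put
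$$A_x=\begin{pmatrix}0&1\\t-T&-x\end{pmatrix},\qquad P_i(x)=A_x^{(i-1)}\cdots A_x^{(1)}A_x,\qquad D_i=\det P_i(x)=\prod_{l<i}(T_l-t).$$
The upper right entry $p_i(x,t)$ of $P_i(x)$ satisfies $p_0=0$, $p_1=1$ and $p_{i+2}=(t-T_i)p_i-x^{q^i}p_{i+1}$. Explicitly, $p_{i+2}$ is a sum over the partitions of $\{0,\dots,i\}$ into blocks $\{l\}$ and $\{l-1,l\}$. Each summand has a factor $-x^{q^l}$ for every block of the first kind and a factor $t-T_l$ for every block of the second kind (compare the shadowed partitions of \cite{ep}).

For a pair $(f,g)$ define elements of $\F_q(T)[x,y]$ by $\eta_0=0$ and
\begin{equation}\label{eq:eta}
\eta_i=\sum_{k=0}^{i-1}\frac{p_i(x,T_k)\,p_i(y,T_k)}{\prod_{0\le l<i,\ l\ne k}(T_l-T_k)}\left(\frac{g(T)}{f(T)}\right)^{q^k}.
\end{equation}
From now on, elements of $\cR$ are evaluated at
\begin{equation}\label{eq:xi}
\xi_0=-\eta_2,\quad\xi_1=\eta_1^{q^2}-\eta_1^q+\eta_1-\eta_3,\quad\xi_i=\eta_i^{q^2}-\eta_{i-2}^{q^2}+\eta_i-\eta_{i+2}\quad(i\ge2).
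\end{equation}
Finally, let
$$E_i=P_i(y)^{-1}\begin{pmatrix}0&0\\-1&0\end{pmatrix}P_i(x).$$
Let $\Delta_n$ be the $4n\times4n$ determinant whose $i$-th row, for $0\le i<4n$, lists the Taylor coefficients of $1,t,\dots,t^{n-1}$ in the four entries of $E_{i+2}-E_i$.

\begin{theorem}\label{thm:pi}
Let $(f,g)$ be a pair and let $\rho\in\F_q^*$ be the resultant of $f$ and $g$. Then $\gamma_0,\dots,\gamma_{2n-2}$ are nonzero, and
\begin{equation}\label{eq:pi}
\Pi_{f,g}(X,Y)=(-1)^{n-1}\frac{f(T)^{\nu_{4n}}}{\rho^2}\,\xi_0^{q^{2n-1}}\prod_{k=1}^{2n-1}\left(\frac{m_k-\sum_{i=0}^{\lfloor\frac{q-1}2\rfloor}C_i\,c_k^{i+1}b_k^{q-1-2i}}{\gamma_{k-1}^q}\right)^{q^{2n-1-k}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
R_n(X,Y)=\pm T^{n\nu_{4n+1}}\Delta_n,
\end{equation}
with the sign that makes the right-hand side monic in $y$.
\end{theorem}

We will compare first the zeros and then the leading coefficients of both sides, as polynomials in $y$ over an algebraic closure $L$ of $\F_q(T,x)$. We use the description of isogenies by Anderson's $t$-motives \cite{anderson}.

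\begin{lemma}\label{lem:zeros}
Up to factors in $L^*$, we have $\Omega_{2n-1}^+=\Pi_{f,g}(X,Y)$ and $\Gamma_{2n}=R_n(X,Y)^2$.
\end{lemma}
\begin{proof}
Fix $z\in L$. We show that the orders of vanishing at $y=z$ agree.

\emph{Step 1: isogenies.} Let $\phi^z$ be the Drinfeld module with $\phi^z_T=T+z\tau+\tau^2$. Its $j$-invariant is $z^{q+1}$. For a finite submodule $H$ of $\phi^x$, the monic $u_H\in L\{\tau\}$ with kernel $H$ is an isogeny from $\phi^x$ to some $\phi^{z_H}$. The isogenies with kernel $H$ to modules of this shape are the $cu_H$ with $c\in\F_{q^2}^*$, and $cu_H$ has target $\phi^{c^{1-q}z_H}$. Since
$$\prod_{c\in\F_{q^2}^*/\F_q^*}(y-c^{1-q}z_H)=Y-j(\phi^x/H),$$
the order of $\Psi_M(X,Y)$ at $y=z$ is the number of isogenies $\phi^x\to\phi^z$, up to $\F_q^*$, whose kernel has characteristic polynomial $M$.

Let $t$ act on $L\{\tau\}$ by right multiplication with $\phi^x_T$. This gives a free $L[t]$-module with basis $1,\tau$. To a morphism $u:\phi^x\to\phi^z$ attach the matrix $U\in M_2(L[t])$ whose rows are the coordinates of $u$ and $\tau u$. This is a bijection onto the solutions of $U^{(1)}A_x=A_zU$. We have $\deg_\tau u<2n$ exactly if the first row of $U$ has entries of degree less than $n$. If $u\ne0$, the cokernel of $U$ is $L\{\tau\}/L\{\tau\}u\cong\operatorname{Hom}_{\F_q}(\ker u,L)$. Hence $\det U=cM(t)$, where $M$ is the characteristic polynomial of $\ker u$ and $\deg M=\deg_\tau u$. Here $c\in\F_q^*$, because $\det A_x=\det A_z$.

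\emph{Step 2: a quadratic space.} Put $\cO=L[[y-z]]$, $\Lambda=\cO[t]/(f(t))$ and
$$W=\{U\in M_2(\Lambda):U^{(1)}A_x=A_yU\}.$$
The matrices $A_x$ and $A_y$ are invertible over $\Lambda$. By Lang's theorem and Hensel's lemma there are $V_x,V_y\in GL_2(\Lambda)$ with $V_x^{(1)}=A_xV_x$ and $V_y^{(1)}=A_yV_y$. Then
$$W=V_y\,M_2\bigl(\F_q[t]/(f(t))\bigr)\,V_x^{-1}.$$
Thus $W$ has dimension $4n$ over $\F_q$ and $W\otimes\cO=M_2(\Lambda)$. Setting $y=z$ maps $W$ bijectively onto the solutions of $U^{(1)}A_x=A_zU$ modulo $f(t)$.

The element $\det V_y/\det V_x$ is a unit of $\F_q[t]/(f(t))$. Therefore
$$Q(U)=\Res_f\bigl(\det U/(fg)\bigr)$$
is a nondegenerate $\F_q$-valued quadratic form on $W$. It is split, because the matrices $V_yU_0V_x^{-1}$ for which $U_0$ has zero first row form a totally isotropic subspace of dimension $2n$. The extension of $Q$ to $W\otimes\cO$ is given by the same formula.

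\emph{Step 3: a linear form.} The Frobenius map of $W\otimes\cO$ is $U\mapsto A_y^{-1}U^{(1)}A_x$, since this map is semilinear and fixes $W$. It sends $e_i:=g(t)E_i$ to $e_{i+1}$. For $U\in M_2(\Lambda)$ with upper right entry $u_2$ we have $\langle e_0,U\rangle=\Res_f(u_2/f)$. Call this element $\beta(U)$. Then $Q(e_i)=0$ and
\begin{equation}\label{eq:etares}
\langle e_0,e_i\rangle=\Res_f\left(\frac{g\,p_i(x,t)\,p_i(y,t)}{f\,D_i}\right)=\eta_i .
\end{equation}
The last equality is the residue theorem: as $\deg_tp_i\le(i-1)/2$, there is no residue at infinity. Consequently $\langle e_i,e_j\rangle=\eta_{j-i}^{q^i}$ for $i\le j$. So for $\lambda=e_2-e_0$ the $\xi_i(\lambda)$ are exactly the elements in equation (\ref{eq:xi}). For $U\in W$ put
$$\ell(U)=\langle\lambda,U\rangle=\beta(U)^{q^2}-\beta(U).$$
By Theorem \ref{thm:quadric} and Lemma \ref{lem:moore}, up to nonzero constants,
\begin{equation}\label{eq:prods}
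\Omega_{2n-1}^+=\prod_{U\in\mathbb P(W),\ Q(U)=0}\ell(U)\qquad\text{and}\qquad\Gamma_{2n}=\prod_{U\in\mathbb P(W)}\ell(U)^2 .
\end{equation}

\emph{Step 4: the zeros of $\ell(U)$.} Let $U\in W$. Represent its first row by $u_1,u_2\in\cO[t]$ of degree less than $n$, and put
$$\tilde U=\begin{pmatrix}u_1&u_2\\(t-T)u_2^{(1)}&u_1^{(1)}-xu_2^{(1)}\end{pmatrix}.$$
The second row is chosen so that the first row of $\tilde U^{(1)}A_x-A_y\tilde U$ vanishes. Hence $\tilde U$ lifts $U$, and the second row of this difference is divisible by $f(t)$. Its first entry is $t-T$ times a polynomial of degree less than $n$, so it is zero. Its second entry has degree at most $n$, and its coefficient of $t^n$ is $\beta(U)^{q^2}-\beta(U)$. Thus
\begin{equation}\label{eq:defect}
\tilde U^{(1)}A_x-A_y\tilde U=\ell(U)f(t)\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
By Steps 1 and 2, the $U\in W$ for which $\ell(U)$ vanishes at $y=z$ therefore correspond bijectively to the morphisms $u:\phi^x\to\phi^z$ with $\deg_\tau u<2n$. If $u\ne0$ and $\ker u$ has characteristic polynomial $M$, then $Q(U)=0$ exactly if $\chi_{f,g}(M)=1$.

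It remains to show that for $u\neq0$ this zero is simple. Differentiate equation (\ref{eq:defect}) with respect to $y$, which kills $\tilde U^{(1)}$. Multiply on the left by the row $(y,1)$, and set $t=T$. Since $(y,1)A_y=(t-T,0)$, we find that the second row of $\tilde U|_{t=T}$ equals $(0,f(T)\,\partial_y\ell(U))$. At $y=z$ this matrix has determinant $cM(T)\ne0$. So $\partial_y\ell(U)$ does not vanish there. The lemma now follows from equation (\ref{eq:prods}) and Step 1.
\end{proof}

The polynomial $p_{i+2}(y,t)$ has leading term $(-1)^{i+1}y^{\nu_{i+1}}$ in $y$. Hence $\deg_y\xi_i\le\wt\xi_i$, and only $-\eta_{i+2}$ contributes to the coefficient of $y^{\wt\xi_i}$. For $h\in\cR$, let $\hat h$ be the coefficient of $y^{\wt h^{\rm top}}$ in the value of $h$. It depends only on $h^{\rm top}$, and it is the leading coefficient whenever it is nonzero. By equation (\ref{eq:etares}),
\begin{equation}\label{eq:ahat}
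\hat a_{ij}=\Res_f\left(\frac{g\,p^{(i)}_{j-i+2}(x,t)}{f\prod_{l=i}^{j+1}(t-T_l)}\right),
\end{equation}
and $\hat Z_{k,l}$ is the corresponding determinant in the $\hat a_{ij}$.

\begin{lemma}\label{lem:lead}
{\rm(i)} For $l\ge2n-1$ we have $\hat Z_{2n,l}=\rho^2f(T)^{-\nu_{2n+l+1}}$.

{\rm(ii)} For $1\le k<2n$ and $l=k\pm1$ we have $\hat Z_{k,l}\ne0$.
\end{lemma}
\begin{proof}
(i) Let $\br_i$ be the first row of $P_i(x)$, so that $\br_{i+1}$ is its second row, and put $\bv_i=\br_i/D_i$. From $P_{j+2}=P_{j-i+2}^{(i)}P_i$ we get $\det(\br_i,\br_{j+2})=D_i\,p^{(i)}_{j-i+2}$. Therefore
$$\hat a_{ij}=(-1)^{j-i}\Res_f\bigl(g\det(\br_i,\bv_{j+2})/f\bigr).$$
The signs do not affect a determinant with $2n$ consecutive rows and columns. We have the recursions
$$\br_{i+2}=(t-T_i)\br_i-x^{q^i}\br_{i+1},\qquad\bv_i=(t-T_{i+1})\bv_{i+2}-x^{q^i}\bv_{i+1}.$$
Put $h=2n+l+1$. By unitriangular transformations over $L$, we may replace $\br_0,\br_1,\br_2,\br_3,\dots$ by $\br_0,\br_1,t\br_0,t\br_1,\dots$, and $\bv_h,\bv_{h-1},\bv_{h-2},\bv_{h-3},\dots$ by $\bv_h,\bv_{h-1},t\bv_h,t\bv_{h-1},\dots$. Reversing the order of the columns contributes the sign $(-1)^n$. We obtain the matrix with $2\times2$ blocks $\Res_f(t^{a+b}gH/f)$, $0\le a,b<n$, where
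$$H=\bigl(\det(\br_i,\bv_{h-j})\bigr)_{i,j\in\{0,1\}},\qquad\det H=\det(\bv_h,\bv_{h-1})=-1/D_h .$$
Since $\det(\Res_f(t^{a+b}/f))_{a,b}=\pm1$, this block matrix has as determinant the norm of $\det(gH)$ from $L[t]/(f(t))$ to $L$. That norm is $(-1)^n\rho^2f(T)^{-\nu_h}$, which proves (i).

(ii) Write $[s_1,\dots,s_r]=\Res_f\bigl(g/(f\prod_{i=1}^r(t-s_i))\bigr)$. Equation (\ref{eq:ahat}) and the explicit description of the $p_i$ give, modulo $x^2$,
$$\hat a_{ij}\equiv\begin{cases}[T_i,T_{i+2},\dots,T_{j+1}]&\text{if $j-i$ is odd,}\\-x\,[T_0,T_1,T_3,\dots,T_{j+1}]&\text{if $i=0$ and $j$ is even,}\\0&\text{otherwise.}\end{cases}$$
If $k$ is even, set $x=0$. The matrix then splits into a block with even rows and odd columns, and a block with odd rows and even columns. If $k$ is odd, then $l$ is even and the matrix is block triangular modulo $x^2$. One diagonal block consists of row $0$ and the odd rows in the even columns, and we remove the factor $-x$ from its row $0$. The other consists of the remaining rows and columns.

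In all cases each block has the form
$$\bigl([s_a,s_{a+1},\dots,s_b]\bigr)_{0\le a<\mu,\ \mu'\le b<\mu'+\mu},$$
where $\mu\le n$, $\mu\le\mu'$, and $s_0,s_1,\dots$ is a subsequence of $T_0,T_1,\dots$. It suffices to show that such a block is nonsingular.

Put $F=\prod_{i<\mu+\mu'}(t-s_i)$. The block is a matrix of the bilinear form $\Res_f(guv/(fF))$ on the polynomials $u,v\in L[t]$ of degree less than $\mu$. Suppose that $u\ne0$ is in its kernel. Then the representative $w$ of $gu/F$ modulo $f(t)$ has degree less than $n-\mu$. So $wF=g(t)u-f(t)\tilde v$ with $\deg\tilde v<\mu'$. This polynomial vanishes at $s_0,\dots,s_{\mu+\mu'-1}$, and it is nonzero because $\deg u<n$. It lies in the span of the $t^ag(t)$ and $t^bf(t)$ with $a<\mu$ and $b<\mu'$. This span has a basis of $\mu+\mu'$ polynomials $h_c\in\F_q[t]$ of distinct degrees. By the rearrangement inequality, the expansion of $\det(h_c(s_i))$ has a unique term of highest degree in $T$. So this determinant is nonzero, a contradiction.
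\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Lemmas \ref{lem:top} and \ref{lem:lead}(ii) show that $\hat\gamma_k\ne0$ for $k\le2n-2$. So we may substitute into equation (\ref{eq:omega}) factor by factor. By Lemmas \ref{lem:top} and \ref{lem:lead}(i), the leading coefficients of $\Omega_{2n-1}^+$ and $\Gamma_{2n}$ in $y$ are
$$(-1)^{n-1}\rho^2f(T)^{-\nu_{4n}}\qquad\text{and}\qquad\rho^4f(T)^{-2\nu_{4n+1}}.$$
Since $\Pi_{f,g}$ and $R_n$ are monic in $Y$, Lemma \ref{lem:zeros} gives equation (\ref{eq:pi}), as well as
$$R_n^2=\rho^{-4}f(T)^{2\nu_{4n+1}}\Gamma_{2n}.$$
Now take $(f,g)=(T^n,1)$. Then $\Gamma_{2n}$ is the Gram determinant of the vectors $\lambda_i=E_{i+2}-E_i$, $0\le i<4n$, modulo $t^n$. The monomial basis of $M_2(\Lambda)$ splits into $2n$ hyperbolic planes, so it has Gram determinant $1$. Hence $\Gamma_{2n}=\Delta_n^2$, and equation (\ref{eq:R}) follows.
\end{proof}

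\begin{remark}
For $(f,g)=(T,1)$ we have $b_1=\xi_1$, $c_1=\xi_0^{q+1}$ and $m_1=\xi_1^{q+1}-\xi_0^q\xi_2$, and equation (\ref{eq:pi}) says that $\Phi_T=T^{\nu_4}\Theta_1^+$. With $\pi(X)=X^q-T^qX^{q-1}-T^{q^2}$, one finds
\begin{gather*}
\xi_0=-\frac{xy}{T^{q+1}},\qquad\xi_1=-\frac{XY-T^q(X+Y-j_0)}{T^{\nu_3}},\\
\xi_2=\frac{xy}{T^{\nu_4}}\bigl(T^{q+1}(XY)^{q-1}+T^{q^3+q^2}-\pi(X)\pi(Y)\bigr).
\end{gather*}
The term $T^{\nu_4}m_1$ expands to the first line of equation (\ref{eq:bb}), and the Catalan sum gives the second line.
\end{remark}

\section{A closed form expression for $\Phi_N(X,Y)$}\label{sec:four}

It remains to extract a single level from the products in equation (\ref{eq:PiR}). We do this by a variant of the Farey dissection used in the circle method over $\F_q[T]$, see \cite{kubota}. By the residue theorem, $e_N(f,g)=0$ whenever $\deg(fg)>\deg N+1$. The following sum is therefore finite.

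\begin{proposition}\label{prop:delta}
For monic $M$ and $N$ we have
$$\sum_{(f,g):\ 2n>\deg M}e_N(f,g)\,q^{1-2n}\bigl(q\chi_{f,g}(M)-1\bigr)=\begin{cases}1&\text{if }M=N,\\0&\text{otherwise,}\end{cases}$$
where the sum is over pairs.
\end{proposition}
\begin{proof}
Here we regard all polynomials as elements of $\F_q((1/t))$, with $|t|=q$. Let $\res$ denote the coefficient of $t^{-1}$. Give $\mathbb T=\{\alpha:|\alpha|<1\}$ its Haar measure of total mass $1$.

We use the following facts about the continued fraction of an irrational $\alpha\in\mathbb T$, see \cite{schmidt}. Its convergents start with $0$ and tend to $\alpha$. A reduced fraction $r$ with denominator $f$ is a convergent if and only if $|\alpha-r|<|f|^{-2}$. If $r^-$ and $r$ are consecutive convergents, with monic denominators $g$ and $f$, then $(f,g)$ is a pair and $r-r^-=c/(fg)$ for some $c\in\F_q^*$.

Thus $r$ and $-r^-$ are the partial fractions of $c/(fg)$ belonging to $f$ and $g$. The numerator of $r$ is $c/g$ modulo $f$. So the triples $(f,g,c)$ correspond bijectively to the nonzero rational functions $r=r(f,g,c)$ in $\mathbb T$. Moreover
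$$\res(Nr)=c\Res_f\bigl(N/(fg)\bigr),\qquad\res(Nr^-)=-c\Res_g\bigl(N/(fg)\bigr).$$
Let $I$ be the indicator function of the set of $\alpha\in\mathbb T$ with $\res(N\alpha)=0$. Then $I$ is locally constant, $I(0)=1$ and $I(r)-I(r^-)=e_N(f,g)$. Telescoping along the convergents gives, for irrational $\alpha$,
\begin{equation}\label{eq:tele}
I(\alpha)=1+\sum_{(f,g,c)}e_N(f,g)\,\mathbf 1\bigl[\,|\alpha-r(f,g,c)|<q^{-2n}\bigr].
\end{equation}

Let $\psi$ be a nontrivial complex additive character of $\F_q$. Multiply equation (\ref{eq:tele}) by $\psi(\res(M\alpha))$ and integrate over $\mathbb T$. Since $I(\alpha)=q^{-1}\sum_{c\in\F_q}\psi(\res(cN\alpha))$, the left-hand side gives $q^{-1}$ if $M=N$, and $0$ otherwise. On the right-hand side the constant term gives $0$. The integral over the ball around $r$ is $q^{-2n}\psi(\res(Mr))$ if $\deg M<2n$, and $0$ otherwise. Finally, the sum of $\psi(\res(Mr))$ over $c\in\F_q^*$ equals $q\chi_{f,g}(M)-1$.
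\end{proof}

Let $\mu$ be the M\"obius function of $\F_q[T]$, and put
$$\varepsilon_N(f,g)=\sum_{D^2\mid N}\mu(D)\,e_{N/D^2}(f,g).$$
For squarefree $N$ this is just $e_N(f,g)\in\{-1,0,1\}$. We can now write down the modular polynomial of any level.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power and let $N\in\F_q[T]$ be monic of degree $d$. Then
\begin{equation}\label{eq:main}
\Phi_N(X,Y)^{q^{2d+1}}=\prod_{\substack{(f,g)\\ \deg(fg)\le d+1}}\left(\frac{\Pi_{f,g}(X,Y)^q}{R_n(X,Y)}\right)^{\varepsilon_N(f,g)\,q^{2(d+1-n)}}.
\end{equation}
Here the product is over pairs, $n=\deg f$, and $\Pi_{f,g}$ and $R_n$ are given by the closed forms (\ref{eq:pi}) and (\ref{eq:R}).
\end{theorem}

Since $\Phi_N\in\F_q[T,X,Y]$, one obtains $\Phi_N$ itself from the right-hand side by dividing all exponents of $T$, $X$ and $Y$ by $q^{2d+1}$. All determinants and Pfaffians involved have size at most $4d+4$, whatever the value of $q$.

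\begin{proof}
Let $N'$ be monic of degree at most $d$. Consider the product in equation (\ref{eq:main}) with $e_{N'}$ in place of $\varepsilon_N$, and substitute equation (\ref{eq:PiR}). The exponent of $\Psi_M$ is $q^{2d+1}$ times the sum in Proposition \ref{prop:delta} for $M$ and $N'$. So the product equals $\Psi_{N'}^{q^{2d+1}}$. By M\"obius inversion $\Phi_N=\prod_{D^2\mid N}\Psi_{N/D^2}^{\mu(D)}$, and the theorem follows.
\end{proof}

\begin{remark}
For $\deg N=2$, the nonzero values of $e_N(f,g)$ are as follows, with $\zeta\in\F_q$.
\begin{itemize}
\item For $f=T-\zeta$ and $g=1$, the value is $-1$ if $N(\zeta)\ne0$.
\item For $\deg f=2$ and $g=1$, the value is $-1$ if $N-f$ is not constant.
\item For $\deg f=2$ and $g=T-\zeta$, the value is $1$ if $N(\zeta)=f(\zeta)$, and $-1$ if $N(\zeta)=0$.
\item For $\deg f=3$ and $g=1$, the value is $-1$.
\end{itemize}
If $N$ is irreducible, these values add up to $-q$, $q$ and $-q^3$ for $n=1$, $2$ and $3$. The weights of $Z_{2n,2n-1}$ and $Z_{2n,2n}$ show that $\Pi_{f,g}^q/R_n$ has degree $-\nu_{2n}/(q+1)$ in $Y$. Equation (\ref{eq:main}) thus gives $\deg_Y\Phi_N=q^2+1$, as it should.
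\end{remark}

\begin{remark}
Unlike equation (\ref{eq:bb}), the formula for general $N$ is a quotient in which a great deal cancels. It does not display the individual coefficients of $\Phi_N$, and we do not claim that it computes them faster than the known algorithms. We do not know a cancellation-free expression for general $N$.
\end{remark}

\end{document}
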